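\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\def\ints{\mathbf{Z}}
\def\reals{\mathbf{R}}
\def\lag{{\mathfrak{g}}}
\def\las{{\mathfrak{s}}}
\def\mult{{\rm mult}}

\begin{document}

\begin{center}
{\bf\Large Very-extended Kac-Moody algebras and their field content at all levels}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine at every level which representations occur when $E_8^{+++}=E_{11}$ is decomposed under any of its gravity subalgebras, including those of the eleven-dimensional, IIA and IIB theories. An allowed representation with a timelike root always occurs, and the absent ones are given by an explicit condition on null roots. This proves an observation made from low level tables by Nicolai and Fischbacher and by Kleinschmidt, Schnakenburg and West. For an arbitrary very-extended algebra we show that an allowed field with a block of $d-1$ or $d$ indices occurs once sufficiently many blocks of $d-2$ indices are added to it.
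\end{abstract}

\section{Introduction}

The very-extended algebras $\lag^{+++}$ \cite{GOW} have been proposed as symmetries of theories of gravity, forms and scalars, the main example being $E_8^{+++}$ and maximal supergravity \cite{We01}. The fields of such a theory in $d$ dimensions are found by decomposing the algebra under an $A_{d-1}$ subalgebra. It is easy to list the representations which are allowed at a given level \cite{DHN}. The number $\mu$ of times that each of them occurs, its outer multiplicity, is obtained by a recursive calculation, and sometimes it is zero.

Kleinschmidt, Schnakenburg and West \cite{KSW} carried out the decomposition of every $\lag^{+++}$ up to the level of the affine root and recovered the fields of the oxidised theories. Several parts of the higher spectrum have been understood since. Riccioni and West \cite{RW06}, and Riccioni, Steele and West \cite{RSW}, classified at all levels the fields without blocks of $d-1$ or $d$ antisymmetric indices. Their roots lie in the affine subalgebra. The form fields of $E_8^{+++}$ were found in \cite{RW07,BDN}, and particular infinite towers have recently been studied using its $A_1\times E_9$ subalgebra \cite{BBO}.

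For a general field the available information comes from tables. Nicolai and Fischbacher \cite{NF} computed the decompositions of $E_{10}$ up to level $28$ and of $E_{11}$ up to level $10$. They noticed that in this range $\mu$ vanishes only for null roots; see also \cite{DKN}. The same was noticed in \cite{KSW} for the IIA and IIB decompositions. To our knowledge no proof has been given. The property is not a general one, as it fails in the $A$ series and in $G_2^{+++}$ \cite{KSW}.

In this paper we prove it at all levels for every gravity subalgebra of $E_8^{+++}$, and hence also for $E_{10}$. This gives the complete list of the representations that occur (Theorem \ref{main}). For the other very-extended algebras we obtain a weaker result, which still applies to fields with any number of blocks of $d-1$ and $d$ indices (Theorem \ref{general}). Neither proof uses the computer tables.

We work in the vertex operator realisation \cite{Fr,GO,Bo}, which has been used to bound root multiplicities and to describe individual root spaces \cite{Fr,GN,CKMN}. In a given string state we discard all oscillators except those along the direction that measures the level. What remains is a differential polynomial in one scalar field, defined up to total derivatives, as is familiar from free field realisations \cite{FF}. If it is not a total derivative, the representation occurs. We show that this property survives commutation with suitable real root generators, which permits an induction on the norm of the root.

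\section{Decompositions, vertex operators and the field content}

\subsection{The root lattice of a very-extended algebra}

Our general reference is \cite{Ka}, and nodes are numbered as in \cite{KSW}. Thus $1,2,3$ are the very-extended, over-extended and affine nodes. Long roots have norm $2$. Let $\theta$ be the highest root of $\lag$ and $\delta=\alpha_3+\theta$. The vectors
\[
\delta_1=\delta,\qquad \delta_2=\delta+\alpha_2,\qquad \delta_3=\delta+\alpha_2+\alpha_1
\]
are null, have mutual products $-1$ and are orthogonal to the roots of $\lag$. An element of the root lattice $Q$ can be written uniquely as
\begin{equation}\label{coords}
\alpha=q+x\delta_1+y\delta_2+z\delta_3,
\end{equation}
with $q$ in the root lattice of $\lag$ and $x,y,z\in\ints$. We put
\begin{equation}\label{norm}
k=y+z=-(\alpha|\delta),\qquad
N(\alpha)=1-\tfrac12\alpha^2=1+kx+yz-\tfrac12q^2 .
\end{equation}
The reflections in $\alpha_1$ and $\alpha_2$ permute $x,y,z$. The translations of the affine Weyl group fix $y$ and $z$ and send $q$ to $q+kt$, with $t$ in the lattice spanned by the long roots of $\lag$. We call $\alpha$ timelike if $\alpha^2<0$. For simply-laced $\lag$, the real, null and timelike roots have $N=0$, $N=1$ and $N\ge2$ respectively.

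\subsection{Outer multiplicities}

Let $J$ be a set of long nodes which generates a finite-dimensional subalgebra $\las$, with root system $\Phi$. A positive root $\alpha\notin\Phi$ is {\sl allowed} if its Dynkin labels $p_j=-(\alpha|\alpha_j)$ are non-negative for $j\in J$. The outer multiplicity counts the irreducible $\las$-modules whose lowest vector has root $\alpha$. Writing $\lag_\alpha$ for the root spaces of $\lag^{+++}$, we have
\begin{equation}\label{mu}
\mu(\alpha)=\dim\Big(\lag_\alpha\Big/\sum_{j\in J}[e_j,\lag_{\alpha-\alpha_j}]\Big).
\end{equation}
When $J$ is a gravity line $A_{d-1}$, the corresponding field has $z$ blocks of $d$ indices and $y-z$ blocks of $d-1$ indices. Adding $\delta$ to $\alpha$ adds a block of $d-2$ indices \cite{RSW}.

Long real roots and null roots can be treated with the Weyl character formula for $\las$. With $\rho$ the Weyl vector of $\las$ and $W_J$ its Weyl group, it gives
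\begin{equation}\label{racah}
\mu(\alpha)=\sum_{w\in W_J}\det(w)\,\mult(\alpha-\sigma_w),\qquad \sigma_w=\rho-w\rho .
\end{equation}
Since $\sigma_w^2=2\,ht(\sigma_w)$ and $(\alpha|\sigma_w)\le0$, we have $(\alpha-\sigma_w)^2\ge\alpha^2+2\,ht(\sigma_w)$. No root has norm greater than $2$. Hence $\mu(\alpha)=1$ if $\alpha^2=2$, and
\begin{equation}\label{null}
\mu(\alpha)=\mult(\alpha)-\#\{j\in J:\ \alpha-\alpha_j\mbox{ is a root}\}\qquad\mbox{if }\alpha^2=0 .
\end{equation}
For timelike roots (\ref{racah}) involves unknown multiplicities and large cancellations, so we need a different method.

We combine the levels into a single linear form $l:Q\to\reals$. It vanishes on $\alpha_j$ for $j\in J$, and takes positive, rationally independent values on the other simple roots. Its kernel is then spanned by $\Phi$, and the roots in the kernel are exactly those of $\Phi$. Moreover $l$ is positive on all positive imaginary roots.

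\subsection{A test for the occurrence of a representation}

In the rest of this section $\lag$ is simply-laced. We recall the construction of \cite{Fr,GO,Bo}. Let $V$ be spanned by the states $Pe^\alpha$, where $\alpha\in Q$ and $P$ is a polynomial in oscillators $h_{-s}$, $s\ge1$, which are linear in $h\in Q\otimes\mathbf{C}$. The oscillator $h_{-s}$ has weight $s$. Let $T$ be the derivation with $Th_{-s}=sh_{-s-1}$ and $Te^\alpha=\alpha_{-1}e^\alpha$. Then $V/TV$ is a Lie algebra in which
\begin{equation}\label{bracket}
[e^\beta,Pe^\gamma]=\pm\,{\rm Res}_{\zeta=0}\ \zeta^{(\beta|\gamma)}
\exp\Big(\sum_{s\ge1}\frac{\zeta^s}{s}\beta_{-s}\Big)\sum_{i\ge0}\zeta^{-i}P_i\,e^{\beta+\gamma}.
\end{equation}
Here $\sum\zeta^{-i}P_i$ is obtained from $P$ by the substitution $h_{-s}\to h_{-s}-(\beta|h)\zeta^{-s}$, so that $P_0=P$.

The assignment $e_i\mapsto e^{\alpha_i}$ extends to a homomorphism $\lag^{+++}\to V/TV$, which is injective because $\lag^{+++}$ is simple. Elements of $\lag_\alpha$ are represented by states $Pe^\alpha$ with $P$ of weight $N(\alpha)$. In particular the generator of a real root $\beta$ is a non-zero multiple of $e^\beta$.

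Now let $\phi$ be a formal function of one variable, with derivatives $\phi^{(s)}=\partial^s\phi$. Define $R$ on $V$ by the substitutions
\[
R:\qquad h_{-s}\mapsto \frac{l(h)}{(s-1)!}\,\phi^{(s)},\qquad e^\alpha\mapsto e^{l(\alpha)\phi}.
\]
Then $RT=\partial R$. Thus $R$ assigns to each element of a root space a differential polynomial modulo total derivatives. We call a root $\alpha$ {\sl visible} if the result is non-zero for some element of $\lag_\alpha$. Real roots are visible. A visible root need not be allowed.

\begin{lem}\label{test}
If $(\alpha|\alpha_j)\le0$ for all $j\in J$, then $R$ annihilates each $[e_j,\lag_{\alpha-\alpha_j}]$, $j\in J$. Hence a root which is allowed and visible has $\mu(\alpha)\ge1$.
\end{lem}

\begin{proof}
Take $\beta=\alpha_j$ and $\gamma=\alpha-\alpha_j$ in (\ref{bracket}). As $l(\alpha_j)=0$, the map $R$ replaces the exponential by $1$. As $(\beta|\gamma)\le-2$, what remains has no residue. The last statement follows from (\ref{mu}).
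\end{proof}

\subsection{Commutators with real roots}

\begin{lem}\label{step}
Let $\alpha=\beta+\gamma$, where $\beta$ is a real root and $\gamma$ a visible root. Put $N=N(\alpha)$ and $M=N(\gamma)$, and assume $2M\le N-2$. Then $\alpha$ is a visible root, except possibly in the following cases:
\begin{itemize}
\item[(i)] $l(\beta)=0$;
\item[(ii)] $l(\beta)=l(\alpha)$ and $M=0$;
\item[(iii)] $l(\beta)=\frac12l(\alpha)$, $M=0$ and $N$ is odd;
\item[(iv)] $l(\beta)=\frac13l(\alpha)$, $M$ is even and $3M\ge N-1$.
\end{itemize}
\end{lem}

\begin{proof}
Assume $b=l(\beta)\ne0$ and put $F_i=\partial^ie^{b\phi}$. Let $n=N-M$, so that $n\ge M+2$ and $(\beta|\gamma)=-n-1$. Choose $Pe^\gamma\in\lag_\gamma$ whose image under $R$ is not a total derivative. By Taylor's formula, $R$ sends the exponential in (\ref{bracket}), multiplied by $e^\beta$, to $\sum\zeta^sF_s/s!$. Integrating by parts, we find
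\begin{equation}\label{parts}
\pm R[e^\beta,Pe^\gamma]=\sum_i\frac{F_{n+i}}{(n+i)!}R(P_ie^\gamma)\equiv F_nY,
\qquad Y=\sum_i\frac{(-\partial)^iR(P_ie^\gamma)}{(n+i)!}.
\end{equation}
Each term of $Y$ contains $M$ derivatives. Also $Y\equiv R(Pe^\gamma)/n!$, so $Y$ is not a total derivative.

Suppose that $F_nY=\partial I$. The $\phi^{(s)}$ are polynomials in the ratios $F_i/F_0$ and conversely, so we may use the $F_i$ as independent variables. Then $I$ is a sum of monomials in $F_1,F_2,\dots$ multiplied by real powers of $F_0$. It is homogeneous of degree $D=l(\alpha)/b$ and each term contains $N-1$ derivatives. Since $\partial I$ involves no $F_i$ with $i>n$, the function $I$ depends only on $F_0,\dots,F_{n-1}$. Comparing the terms with and without $F_n$ gives
\[
Y=\frac{\partial I}{\partial F_{n-1}},\qquad EI=0,\qquad\mbox{where}\quad
E=\sum_{i=0}^{n-2}F_{i+1}\frac{\partial}{\partial F_i}.
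\]
Let $F_0^cI_c$ be the part of $I$ with the lowest power of $F_0$. It contributes $cF_0^{c-1}F_1I_c$ to $EI$, and no other term can cancel this. So $c=0$. Therefore $I$ is a non-constant polynomial and $D$ is a positive integer.

We now use the classical weight inequality for semi-invariants of a binary form. The operator $E$ is the raising operator of an $\mathfrak{sl}(2)$ under which $F_i$ has weight $2i-(n-1)$. A polynomial annihilated by $E$ has non-negative weight. Hence $2(N-1)\ge D(n-1)$, that is
\[
2M\ge(D-2)(n-1).
\]
Since $M<n-1$, this forces $D\le3$. The polynomial $Y$ has degree $D-1$, and there are three possibilities.

If $D=1$, then $Y$ is constant and $M=0$. This is (ii).

If $D=2$, then $Y$ is a multiple of $F_M$, which is a total derivative unless $M=0$. For even $n$ we have $F_nF_0\equiv\pm F_{n/2}^2$. This is not a total derivative, as it is not linear in its highest derivative. So $N=n$ is odd, which is (iii).

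If $D=3$, then $2M\ge n-1$, that is $3M\ge N-1$. Each monomial of $Y$ is equivalent to $\pm F_0F_M$, which is a total derivative for odd $M$. So $M$ is even, which is (iv).
\end{proof}

\section{$E_8^{+++}$ at all levels}

The diagram of $E_8^{+++}$ consists of the line $1,\dots,10$ and of node $11$, which is joined to node $8$. The gravity lines of the eleven-dimensional, IIA and IIB theories are $\{1,\dots,10\}$, $\{1,\dots,9\}$ and $\{1,\dots,8,11\}$.

\begin{thm}\label{main}
Let $J$ be any subdiagram of $E_8^{+++}$ whose components are of type $A$, and let $\alpha$ be an allowed root. Then
\[
\begin{array}{ll}
\mu(\alpha)=1&\mbox{if }\alpha^2=2,\\[1mm]
\mu(\alpha)=8-\#\{j\in J:\ \alpha-\alpha_j\mbox{ is a root}\}\quad&\mbox{if }\alpha^2=0,\\[1mm]
\mu(\alpha)\ge1&\mbox{if }\alpha^2<0.
\end{array}
\]
\end{thm}

The first two lines follow from (\ref{racah}) and (\ref{null}), because every null root is conjugate to a multiple of $\delta$ and has multiplicity $8$. By Lemma \ref{test}, the third line follows once we show that {\sl every positive timelike root is visible}. This occupies the next two subsections and the appendix.

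\subsection{Recognising roots}

Not every lattice vector of norm at most $2$ is a root of $E_8^{+++}$. We therefore need a criterion which ensures that $\gamma$ in Lemma \ref{step} is a root.

Let $\omega_4,\dots,\omega_{11}$ be the fundamental weights of $E_8$, with $(\omega_i|\alpha_j)=\delta_{ij}$. The coefficients of $\delta$ are $(a_3,\dots,a_{11})=(1,2,3,4,5,6,4,2,3)$, and $\omega_i^2\le a_i^2$. In the fundamental chamber all eleven labels $p_i=-(\alpha|\alpha_i)$ are non-negative, and
\begin{equation}\label{chamber}
x\ge y\ge z,\qquad -q=\sum_{i\ge4}p_i\omega_i,\qquad k=\sum_{i\ge3}a_ip_i .
\end{equation}
For $k>0$ the vector $-q/k$ thus lies in the fundamental alcove, which is contained in the Voronoi cell of the $E_8$ lattice \cite[Ch.~21]{CS}. So $q$ is a shortest vector of its class modulo $kE_8$, and $q^2\le k^2$.

\begin{lem}\label{roots}
Let $\gamma\in Q$ have coordinates $q,x,y,z$ with $y,z\ge0$ and $k>0$, and let $M=N(\gamma)\ge0$. Consider the conditions
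\begin{itemize}
\item[(a)] $M+\frac12(q+kt)^2>(y-1)(z-1)$ for all $t$ in the $E_8$ lattice;
\item[(b)] $M>(\frac14k-1)^2$.
\end{itemize}
Then $\gamma$ is a root in each of the following cases:
\begin{itemize}
\item[(1)] $z=0$ or $x=0$;
\item[(2)] $M=0$, $(y,z)$ is $(1,1)$, $(2,1)$ or $(2,2)$, and (a) holds;
\item[(3)] $M\ge2$, and (a) and (b) hold.
\end{itemize}
\end{lem}

\begin{proof}
(1) After a permutation of $x,y,z$, the vector lies in the $E_{10}$ lattice. There every non-zero vector of norm at most $2$ is a root \cite[\S5.10]{Ka}.

(2) Translate so that $q^2\le k^2$. By (\ref{norm}), $kx=\frac12q^2-1-yz$. This is greater than $-k$ by (a), and less than $k$ for the three stated pairs. So $x=0$ and (1) applies.

(3) The vector $\gamma$ is forward timelike, so it has a Weyl image in the fundamental chamber. (Minimise $-(w\gamma|v)$ for a fixed timelike lattice vector $v$ in the interior of the chamber.) In terms of its own coordinates, this image has coefficients $z$, $k$ and $x+k$ on nodes $1,2,3$. On the other nodes it has coefficients $(x+k)a_i+(q|\omega_i)\ge xa_i>0$. If its coordinate $z$ is non-negative, it is therefore a root by \cite[Theorem 5.4]{Ka}.

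The coordinate $z$ is the product with $\xi=\frac12(\delta_3-\delta_1-\delta_2)$, which satisfies $\xi^2=\frac12$ and $(\xi|\alpha_i)=\delta_{i1}$. So it suffices to show that the integer $(\gamma|\xi')$ is greater than $-1$ for every Weyl image $\xi'$ of $\xi$. Such an image has the form $\xi'=\xi-\sum c_i\alpha_i$ with integers $c_i\ge0$. Put $c=c_2=(\delta|\xi')$.

If $c=0$, the condition $\xi'^2=\frac12$ forces $\xi'=\xi-c_1\alpha_1-c_3\delta$ with $c_1\in\{0,1\}$. Then $(\gamma|\xi')$ is $z+c_3k$ or $y+c_3k$, which is non-negative.

If $c\ge1$, the vector $u=c\gamma+k\xi'$ is orthogonal to $\delta$. In terms of its coordinates, $u^2=q_u^2+\frac12(y_u-z_u)^2\ge0$. Expanding $u^2$ gives
\[
2ck\,(\gamma|\xi')=u^2+2c^2(M-1)-\tfrac12k^2 .
\]
For $c\ge2$ it follows that $(\gamma|\xi')\ge2(M-1)/k-k/8$, which exceeds $-1$ by (b).

For $c=1$ the coordinates $y,z$ of $\xi'$ lie in $\frac12+\ints$ and have sum $-1$, so their difference is even. Thus $y_u-z_u\equiv y-z$ modulo $2k$, and $|y_u-z_u|\ge|y-z|$ because $|y-z|\le k$. Also $q_u=q+kt$ for some $t$ in the $E_8$ lattice. Hence
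\[
2k\,(\gamma|\xi')\ge(q+kt)^2+2(M-1)-2yz,
\]
which exceeds $-2k$ by (a).
\end{proof}

\subsection{The induction}\label{induction}

Let $\alpha$ be a positive timelike root, and put $N=N(\alpha)$ and $L=l(\alpha)$. Assume that all positive timelike roots with smaller $N$ are visible.

We replace the simple roots by a Weyl image for which $\alpha$ lies in the fundamental chamber. Here and in the appendix, the coordinates, the labels $p_i$ and $\delta$ refer to this new basis. So (\ref{chamber}) holds, with $z\ge0$ and $k>0$. We no longer know where $\Phi$ lies, and use only that it is of type $A$, that it spans the kernel of $l$, and that $l(\delta)>0$. These facts have the following consequence.

\begin{quote}
$(*)$ Let $S$ be a finite root system of type $D$ or $E$, of rank at least four, among the real roots of $E_9$. Then the values of $l$ on $S$ are not all in $\ints\,l(\delta)$, and there are at least three of them.
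\end{quote}

Indeed, if they were all in $\ints\,l(\delta)$, the roots $\eta-(l(\eta)/l(\delta))\delta$, $\eta\in S$, would form a copy of $S$ inside $\Phi$. This is impossible in type $A$. So some non-zero pair of values $\pm c$ occurs. These are not the only values, because $S$ contains three roots with sum zero.

Let $B_m$ be the set of real roots $\beta=\eta+j\delta$, with $\eta$ a root of $E_8$, such that $(\alpha|\beta)=-m$. Changing $j$ by one changes $m$ by $k$. For $\beta\in B_m$, the vector $\gamma=\alpha-\beta$ has the same $y$ and $z$ as $\alpha$, its $E_8$ part is $q-\eta$, and
\begin{equation}\label{M}
M=N(\gamma)=N-1-m .
\end{equation}
Since $q^2\le(q+kt)^2\le2(q-\eta+kt)^2+4$, we have for all $t$
\begin{equation}\label{shift}
\tfrac12(q-\eta+kt)^2\ge\tfrac14q^2-1 .
\end{equation}
We also rewrite (\ref{norm}) as
\begin{equation}\label{split}
2(N-1)=(k^2-q^2)+2k(x-y)+(k^2-2z^2).
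\end{equation}
The three terms are non-negative, and the last is at least $\frac12k^2$.

Suppose first that $N\ge2k+4$. For each of the $240$ roots $\eta$, choose $j$ so that
\[
\lfloor N/2\rfloor-k\le M\le\lfloor N/2\rfloor-1 .
\]
Then $M\ge2$, $2M\le N-2$ and $M\ge\frac12(N-1)-k$. We check the two conditions of Lemma \ref{roots} for $\gamma$.

Condition (b) holds for $k\le9$ because $M\ge2$. For $k\ge10$, equation (\ref{split}) gives $M\ge\frac18k^2-k>(\frac14k-1)^2$.

Condition (a) holds for $y\le2$ because its right-hand side is then at most $1$. For $y\ge3$, equations (\ref{norm}) and (\ref{shift}) give
\[
M+\tfrac12(q-\eta+kt)^2-(y-1)(z-1)\ge\tfrac12(kx-yz)-2\ge\tfrac12y^2-2>0 .
\]

So each $\gamma$ is a positive timelike root, and it is visible by the induction hypothesis. If $\alpha$ were not visible, Lemma \ref{step} would give $l(\beta)\in\{0,L/3\}$ for all $240$ choices. Modulo $l(\delta)$, the form $l$ would then take at most one non-zero value on the roots of $E_8$. By the symmetry $\eta\to-\eta$, such a value has order two. The roots with value zero would thus be those having even product with some fixed vector of the $E_8$ lattice. These form a system $E_8$, $E_7\times A_1$ or $D_8$, contradicting $(*)$. Hence $\alpha$ is visible.

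If $N\le2k+3$, then (\ref{split}) gives $k\le8$ and leaves a short list of roots. They are treated in the appendix, which completes the induction and the proof of Theorem \ref{main}.

\subsection{The fields of the eleven-dimensional theory}\label{eleven}

For $J=A_{10}$ it is convenient to write lattice vectors as $(r_1,\dots,r_{11})=\sum r_i\epsilon_i$, with $\alpha_i=\epsilon_{12-i}-\epsilon_{11-i}$ for $i\le10$ and $\alpha_{11}=\epsilon_1+\epsilon_2+\epsilon_3$. At level $l$ one has
\[
\sum r_i=3l,\qquad \alpha^2=\sum r_i^2-l^2,\qquad (x,y,z)=(r_9,r_{10},r_{11}).
\]
For an allowed root, the $r_i$ are the row lengths of the Young diagram of the field. Whether a given vector is a root is decided in the usual way, by ordering its entries and reflecting in $\alpha_{11}$ as long as this lowers the level. Theorem \ref{main} then decides whether the field occurs, with no knowledge of timelike root multiplicities.

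The answer is especially simple for diagrams with at most ten rows, which are those of $E_{10}$. Such a diagram is a root exactly when $\sum r_i^2\le l^2+2$. If it is null, then $\alpha-\alpha_j$ is a root exactly when $j\ge2$ and $p_j=0$. So $\mu$ is the number of distinct values among $r_1,\dots,r_{10}$, minus two.

For $s$ rows of one length and $10-s$ of another, the condition $\alpha^2=0$ is a quadratic equation of discriminant $36s(10-s)$. This is a square for $s=1,2,5,8,9$. We conclude that {\sl a diagram with $3l$ boxes and at most ten rows occurs if and only if $\sum r_i^2\le l^2+2$ and it is not a multiple of one of}
\begin{equation}\label{five}
(1^9),\qquad(2^2,1^8),\qquad(2^5,1^5),\qquad(9,4^9),\qquad(7^8,2^2).
\end{equation}
Exponents denote repeated rows. These diagrams have levels $3,4,5,15,20$. This explains the remark in \cite{NF} that nothing is missing from $E_{10}$ at levels $7,11,13,14$ and $17$.

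It also follows that adding a block of nine indices to any field of positive level gives another field, as was expected in \cite{RW06}. For $k=0$ both $\alpha$ and $\alpha+\delta$ are real roots. For $k>0$ the vector $\alpha+\delta$ is a root, since the Heisenberg creation operators of $E_9$ act injectively. It is timelike unless $\alpha$ is real and $k=1$. In that case $\alpha+\delta$ has ten rows with $r_9>r_{10}=1$, so it is not a multiple of a diagram in (\ref{five}).

\section{The other very-extended algebras}

Timelike roots can be missing in other algebras. The next result shows that the omissions stop in every tower obtained by adding blocks of $d-2$ indices, apart from the towers with $y=z=0$, which are those studied in \cite{RSW}.

\begin{thm}\label{general}
Let $\lag$ be any finite-dimensional simple Lie algebra and $J$ a set of long nodes of $\lag^{+++}$ of finite type. Fix $q$, and $y,z\ge0$ with $y+z>0$. For all sufficiently large $x$ the vector (\ref{coords}) is a root, and if it is allowed then $\mu(\alpha)\ge1$.
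\end{thm}

\subsection{Simply-laced cases}

Consider the three families of real roots
\begin{equation}\label{families}
s\theta+(s^2-1)\delta_1+\delta_2,\qquad s\theta+(s^2-1)\delta_1+\delta_3,\qquad \eta+s\delta,
\end{equation}
where $s\in\ints$ and $\eta$ is a root of $\lag$. The first two consist of translates of $\alpha_2$ and $\alpha_1+\alpha_2$.

Let $\gamma$ be a visible root with $(\gamma|\delta)<0$ and $l(\gamma)>0$. If $\beta$ runs through one of the families and $s\to\infty$, then $(\beta|\gamma)\to-\infty$ and $l(\beta)\to+\infty$. For large $s$ the hypothesis of Lemma \ref{step} therefore holds, and $\frac12<l(\beta)/l(\beta+\gamma)<1$. So none of the exceptions applies, and $\beta+\gamma$ is a visible root with the same two properties.

Start with a member of the first or second family on which $l$ is positive. Add further members of these two families, one at a time, until $y$ and $z$ have the required values. Then add one or more members of the third family until $q$ has the required value. In the last step $s$ may be any sufficiently large integer, so every sufficiently large $x$ is reached. Lemma \ref{test} now proves the theorem for simply-laced $\lag$.

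\subsection{Non simply-laced cases}

The algebras $B_n,C_n,F_4,G_2$ are the fixed points of diagram automorphisms of $\tilde\lag=D_{n+1},A_{2n-1},E_6,D_4$. Summing Chevalley generators over orbits embeds $\lag^{+++}$ in $\tilde\lag^{+++}$, and the long nodes are the fixed nodes. We define $l$ and $R$ for $\tilde\lag^{+++}$, with the same set $J$.

The generators of the first two families in (\ref{families}) are root vectors of $\tilde\lag^{+++}$. The generator of $\eta+s\delta$ is a sum of root vectors with roots $\tilde\eta+s\delta$, where $\tilde\eta$ runs over one orbit. Choose a total order on the root lattice of $\tilde\lag^{+++}$ which is compatible with addition, and keep the largest root from each generator.

Now form the multiple commutator of the previous subsection inside $\lag^{+++}$, and let $\tilde\alpha$ be the sum of the roots kept. The component of the commutator with root $\tilde\alpha$ is the commutator of the components kept. If the integers $s$ are chosen successively large, the same argument shows that $R$ does not annihilate it. Hence $\alpha$ is a root.

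For $j\in J$ we have $(\tilde\alpha|\alpha_j)=(\alpha|\alpha_j)$. If $\alpha$ is allowed, Lemma \ref{test} shows that projection to the root $\tilde\alpha$, followed by $R$, annihilates every $[e_j,\lag_{\alpha-\alpha_j}]$. So $\mu(\alpha)\ge1$, and Theorem \ref{general} is proved.

\section{Discussion}

\subsection{Growth of the outer multiplicities}

In the setting of Theorem \ref{main}, let $\alpha$ be any allowed timelike root. Then so is $2\alpha$, and there are non-zero lowest vectors of $\las$ in both $\lag_\alpha$ and $\lag_{2\alpha}$. The Lie algebra $\bigoplus_{n\ge1}\lag_{n\alpha}$ is free \cite[Corollary 9.12]{Ka}. By the Shirshov--Witt theorem \cite{Re}, the two vectors generate a subalgebra freely. All their commutators are again lowest vectors. Hence
\[
\mu(n\alpha)\ge d_n,\qquad\mbox{where}\quad\prod_{n\ge1}(1-t^n)^{d_n}=1-t-t^2 .
\]
Here $d_n\sim\tau^n/n$ with $\tau=\frac12(1+\sqrt5)$. The outer multiplicities thus grow exponentially along every allowed timelike ray, including the ray of $A_{10}$ singlets.

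\subsection{The hypotheses of Theorem \ref{main}}

The restriction to type $A$ cannot be dropped. Delete node $10$, so that $\las=D_{10}$, and take $\alpha=(3,2^9,0)$, which has norm $-4$. Only the Weyl group of the $D_9$ orthogonal to $\alpha$ contributes to (\ref{racah}). For this group
\[
\sum_w\det(w)\,t^{ht(\sigma_w)}=(1-t)^9(1-t^2)^8(1-t^3)^8\cdots=1-9t+28t^2-20t^3+\cdots.
\]
With the $E_{10}$ multiplicities of \cite{KMW}, we get $\mu(\alpha)=192-9\cdot44+28\cdot8-20=0$.

Nor does the theorem extend to $E_{12}$. There the twelve-form at level four is an allowed root of norm $-4$. It is absent, because the product of the three-form with the dual graviton contains no twelve-form.

\subsection{Concluding remarks}

The method shows why null roots behave differently from the others. For a positive null root, $R$ can only produce a multiple of $\phi'e^{l(\alpha)\phi}$, which is a total derivative. For every other value of $N$ there are non-trivial classes.

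We have determined which fields of $E_8^{+++}$ occur, but not the number of copies when the root is timelike. The tables of \cite{KSW} suggest that only null roots are missing in the decompositions of $E_6^{+++}$ and $E_7^{+++}$ given there. Lemmas \ref{test} and \ref{step} apply to these algebras, but for them we have proved only Theorem \ref{general}.

\appendix

\section{The roots with $N\le2k+3$}

We keep the notation and the induction hypothesis of section \ref{induction}.

\subsection{The list of cases}

The vector $-q$ is a dominant weight of $E_8$ with $(-q|\theta)\le k$. From the inverse Cartan matrix, these weights and their norms are as follows.
\begin{center}
\begin{tabular}{c|l}
$(-q|\theta)$&$-q$, with $q^2$ in brackets\\
\hline
0&$0\,[0]$\\
2&$\omega_4\,[2],\ \omega_{10}\,[4]$\\
3&$\omega_5\,[6],\ \omega_{11}\,[8]$\\
4&$2\omega_4\,[8],\ \omega_4+\omega_{10}\,[10],\ \omega_6\,[12],\ \omega_9\,[14],\ 2\omega_{10}\,[16]$\\
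5&$\omega_5+\omega_{10}\,[18],\ \omega_7\,[20],\ \omega_{10}+\omega_{11}\,[22]$, others $[\le16]$\\
6&$\omega_6+\omega_{10}\,[28],\ \omega_8\,[30],\ \omega_9+\omega_{10}\,[32],\ 2\omega_{11}\,[32],$\\
&$3\omega_{10}\,[36]$, others $[\le26]$\\
7&all $[\le44]$\\
8&$4\omega_{10}\,[64]$, others $[\le58]$
\end{tabular}
\end{center}
The right-hand side of (\ref{split}) must be at most $4k+4$. For $k=5,6,7,8$ its last term is at least $17,18,31,32$. This forces $x=y$ and $q^2\ge18,26,48,60$ respectively, so $k=7$ does not arise. Inserting the weights above into (\ref{split}) gives table \ref{cases}. For $k=4$ and $N\le7$ one always has $x=y=z=2$.

\begin{table}
\begin{center}
\begin{tabular}{cclcl}
$k$&$N$&$-q$&argument&data\\
\hline
1&any&$0$&I&$E_8$\\
2&odd&$0,\ \omega_4,\ \omega_{10}$&I&$E_8,\ E_7,\ D_8$\\
2&even&$\omega_4,\ \omega_{10}$&II&$112,\ 128$\\
2&even&$0$&VI&\\
3&5&$\omega_{11}$&V&\\
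3&6&$\omega_5,\ \omega_{11}$&II&$81,\ 84$\\
3&7&$\omega_{10},\ \omega_5$&I&$D_7,\ E_6$\\
3&8&$\omega_4,\ \omega_{10},\ \omega_{11}$&III&$(4,5)$\\
3&9&any&III&$(6,6)$\\
4&5&$2\omega_{10}$&I&$D_8$\\
4&6&$\omega_9$&II&$56$\\
4&7&$\omega_6$&IV&\\
4&8&any&III&$(4,4)$\\
4&9, 10&$\omega_5,\ \omega_{11},\ 2\omega_4,\ \omega_6,\ \omega_9,\ 2\omega_{10}$&III&$(6,6)$\\
4&11&any&III&$(8,8)$\\
5&11&$\omega_{10}+\omega_{11}$&III&$(7,8)$\\
5&12&$\omega_7$&III&$(6,9)$\\
5&13&any&III&$(10,10)$\\
6&10, 12&any&III&$(6,6)$\\
6&13, 14&$\omega_8,\ \omega_6+\omega_{10}$&III&$(9,9)$\\
6&15&any&III&$(12,12)$\\
8&17&$4\omega_{10}$&III&$(12,12)$
\end{tabular}
\end{center}
\caption{\label{cases}The timelike roots in the fundamental chamber with $N\le2k+3$. The last column gives $S$ for argument I, $|B_{N-1}|$ for argument II and $(m,m')$ for argument III.}
\end{table}

In arguments I to IV below, the vector $\gamma=\alpha-\beta$ is always a root by Lemma \ref{roots}, for the following reasons.
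\begin{itemize}
\item Let $M\ge2$. Condition (b) holds as $k\le8$. The right-hand side of (a) is at most $1$ for $k\le4$. For $k=5,6,8$ it is at most $2,4,9$, and (a) follows from (\ref{shift}) and the bounds on $q^2$.
\item Let $M=0$. For $z=0$ there is nothing to check. For $z=2$ we have $y=2$ and $q^2\ge14$, so (\ref{shift}) gives (a). For $z=1$ we have $y\le2$, and (a) says that $q-\eta\notin kE_8$. This holds if $q^2\ge4$, because $q$ is shortest in its class. The only other case used is $k=2$, $q=-\omega_4$ with $(q|\eta)=0$, where $(q-\eta)^2=4$.
\end{itemize}
In each case $\gamma$ is visible, either because it is real or by induction.

\subsection{Visibility}

Assume that $\alpha$ is not visible. We derive a contradiction in each case.\\

{\bf I.} Here $j=(N-1)/k$ is an integer. The nodes $i\ge3$ with $p_i=0$ contain the diagram of the listed system $S$. The roots $\beta=\eta+j\delta$, $\eta\in S$, give $M=0$. So $j\,l(\delta)+l(\eta)\in\{0,L/2,L\}$ by Lemma \ref{step}. The values of $l$ on $S$ are symmetric about zero, and by $(*)$ there are at least three. Hence they are $0$ and $\pm L/2$, and $L/2=j\,l(\delta)$. They then all lie in $\ints\,l(\delta)$, contradicting $(*)$.\\

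{\bf II.} Here $N$ is even and we take $\beta\in B_{N-1}$, so that $M=0$. By Lemma \ref{step}, either $\beta$ or $\alpha-\beta$ lies in $\Phi$. Each of the sets $B_{N-1}$ and $\alpha-B_{N-1}$ spans at most nine dimensions, and all their members have the same non-zero product with $\alpha$.

Roots of type $A$ are differences of basis vectors, so we may regard them as edges of a graph. Those having a fixed non-zero product with $\alpha$ form a graph without odd cycles. If its components have $n_i+1$ vertices and $\sum n_i\le9$, it has at most $\sum\lfloor(n_i+1)^2/4\rfloor\le25$ edges. Hence $|B_{N-1}|\le50$.

This contradicts the values in the table, which are found as follows. For $k=2,3$, the roots of $E_8$ whose product with $q$ is divisible by $k$ form $E_7\times A_1$, $D_8$, $E_6\times A_2$ and $A_8$ in the four cases. The other roots are shared equally among the $k-1$ non-zero residues. For $k=4$ one obtains half of the $112$ roots having odd product with $\omega_9$.\\

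{\bf III.} For the listed pair, $k$ divides $m+m'$. Both values of $M$ given by (\ref{M}) satisfy $2\le M\le\frac12(N-2)$, and each is odd or satisfies $3M<N-1$. Only exception (i) of Lemma \ref{step} can apply, so $l$ vanishes on $B_m$ and $B_{m'}$. But if $\beta\in B_m$, then $\frac{m+m'}{k}\delta-\beta\in B_{m'}$, and this gives $l(\delta)=0$.

It remains to see that $B_m$ is not empty. If $k$ divides $m$, shift by a multiple of $\delta$ any $\alpha_i$ with $i\ge3$ and $p_i=0$. Such a node exists since $k\le8$. In the other entries of the table, $p_3,\dots,p_{11}$ take only the values $0$ and $g$, where $g$ divides $m$. Build up $\theta$ through roots by adding one simple root at a time. The negative of the product with $\alpha$ then passes through $g,2g,\dots,k-g$, and a shift by a multiple of $\delta$ reaches $m$.\\

{\bf IV.} Here $k=4$ and $N=7$. The nodes $7,\dots,11$ have zero labels and generate $S=D_5$. The roots $\beta=\eta+\delta$, $\eta\in S$, give $M=2$, so $l(\beta)\in\{0,L/3\}$. Then $l$ takes at most two values on $S$, contradicting $(*)$.\\

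{\bf V.} In the coordinates of section \ref{eleven}, taken with respect to the new basis, $\alpha=(2^{10},1)$. It is the sum of the real roots
\[
\beta=(2^3,1^6,0,0),\qquad\gamma=(0^3,1^6,2,1).
\]
The roots orthogonal to $\alpha$ form an $A_9$, whose Weyl group permutes the first ten entries. This produces $840$ choices of $\beta$, each with $l(\beta)\in\{0,L/2,L\}$. Since $\Phi$ has at most $110$ roots, at most $220$ choices have $l(\beta)\ne L/2$.

A transposition moves $504$ of the choices, in $252$ pairs. So in some pair both members have $l=L/2$, and $l$ vanishes on the root of the transposition. Thus $l$ vanishes on $A_9$, and then also on $2\beta-\alpha$. The kernel of $l$ is therefore the orthogonal complement of $\alpha$, and $\Phi=A_9$. This is impossible, because the kernel has rank ten and is spanned by $\Phi$.\\

{\bf VI.} Here $\alpha=x\delta_1+\delta_2+\delta_3$ and $N=2x+2$. Choose a root $\eta$ of $E_8$ such that $\beta=\eta+x\delta$ has $l(\beta)\ne0$; one of $\pm\eta$ will do. By $(*)$, the $E_7$ orthogonal to $\eta$ contains a root $h$ with $l(h)\ne0$.

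Put $\gamma=\delta_2+\delta_3-\eta$. Then $\gamma-h$ is a real root by Lemma \ref{roots}(1), and $\lag_\gamma$ contains $[e^h,e^{\gamma-h}]=\pm h_{-1}e^\gamma$. Since $(\beta|h)=0$ and $(\beta|\gamma)=-N$, formula (\ref{bracket}) shows that $R[e^\beta,h_{-1}e^\gamma]$ is a non-zero multiple of
\[
\big(\phi^{(N-1)}\phi'+\cdots\big)\,e^{L\phi},
\]
where the omitted terms are at least cubic in the derivatives of $\phi$. As $N$ is even, the part of its variational derivative which is linear in the derivatives of $\phi$ is $-2\phi^{(N)}e^{L\phi}$. So it is not a total derivative, and $\alpha$ is visible after all.

\end{document}
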